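\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Bx}{\mathcal B}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$K$-surfaces over arbitrary convex domains]{$K$-surfaces with free boundaries over arbitrary convex domains}
\author{Claude}
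\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleksanyan and Karakhanyan constructed hypersurfaces of small constant Gauss curvature which span the boundary of a uniformly convex $C^2$ domain $\Om\subset\R^d$ and meet a parallel hyperplane at a prescribed angle. We determine exactly which convex domains $\Om$ admit such a surface. For $d=2,3$ the condition is that $\int_\Om\dist(x,\Pi)^{-d/2}dx$ be bounded over all support hyperplanes $\Pi$ of $\Om$. For $d\ge4$ this condition is necessary but not sufficient, and we find the sharp exponent with which it becomes sufficient. In every dimension we give a necessary and sufficient condition in terms of iterated floating bodies. It determines the largest possible curvature up to constants independent of $\Om$. For every curvature up to and including the largest one there is a solution with a smooth free boundary, however rough $\p\Om$ is.
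\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}
A $K$-surface is a hypersurface of constant Gauss curvature $K$ in $\R^{d+1}$, $d\ge2$. Aleksanyan and Karakhanyan \cite{AK} proposed a partially free Plateau problem for such surfaces. One boundary component is given. The other only has to lie on a target, which the surface must meet at a given angle. They treated the case where the target is a hyperplane and the given component bounds a convex domain $\Om$ in a parallel hyperplane. Their main result for $K>0$, \cite[Theorem B]{AK}, provides a solution with a smooth free boundary when $\Om$ is $C^2$ and uniformly convex and $K$ is small.

Some hypothesis on $\Om$ is needed: we shall see that for a polytope there is no solution for any $K>0$. The purpose of this paper is to find the exact hypothesis. Smoothness of $\p\Om$ plays no role in it, and uniform convexity is much more than is required.

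\subsection{Formal setting and main results}
Fix a bounded open convex set $\Om\subset\R^d$, constants $h_0,\lambda_0>0$, and a smooth positive function $\psi$ on $[0,\infty)$, not necessarily monotone. Given $K>0$, we look for a bounded open convex set $D\supset\ol\Om$ and a concave function $u\in C(\ol D)$ with
\begin{equation}\label{main}
\begin{cases}
\det D^2(-u)=K\psi(|\na u|)&\text{in }D\setminus\ol\Om,\\
u=h_0&\text{on }\ol\Om,\\
u=0,\quad|\na u|=\lambda_0&\text{on }\Gamma:=\p D.
\end{cases}
\end{equation}
The choice $\psi(r)=(1+r^2)^{(d+2)/2}$ gives $K$-surfaces. We write $h=h_0/\lambda_0$, and $\psi_-,\psi_+$ for the minimum and maximum of $\psi$ on $[0,\lambda_0]$.

\subsubsection{Weak solutions}
The following notions of weak solution and super-solution are those of \cite{AK}.

\begin{defn}\label{def-weak}
Let $u\in C(\ol D)$ be concave, with $u=h_0$ on $\ol\Om$ and $u=0$ on $\Gamma$. It is a \emph{weak solution} of \eqref{main} if
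\begin{itemize}
\item[(a)] $\int_{\p(-u)(E)}dp/\psi(|p|)=K|E|$ for all Borel sets $E\subset D\setminus\ol\Om$, where $\p$ is the subdifferential;
\item[(b)] the inner normal derivative of $u$ equals $\lambda_0$ at each point where $\Gamma$ has a unique support hyperplane.
\end{itemize}
It is a \emph{super-solution} if (a) holds with $\ge$ and (b) with $\le$. A weak solution is \emph{classical} if $\Gamma$ is $C^\infty$ with positive principal curvatures, $u\in C^\infty(\ol D\setminus\ol\Om)$, and $D^2u<0$ there.
\end{defn}

\subsubsection{Floating bodies and caps}
Let $B$ be the open unit ball of $\R^d$ and $s$ the support function of $\Om$. For $x\in\p\Om$ put $s_x(p)=s(p)-p\cdot x\ge0$. The sublevel sets of $s_x$ are the dilates of the polar of $\Om-x$.

For $\xi\in\R^d$ let $H_\xi=\{p:p\cdot\xi>1\}$. Given a compact convex set $Z\ni0$ and $\e>0$, define
\[
Z_{[\e]}=Z\setminus\bigcup\{H_\xi:\ |Z\cap H_\xi|\le\e\}.
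\]
This is the convex floating body of $Z$, except that caps containing the origin are never removed. It is compact and convex and contains $0$. Let $t_k=2^{-k}h$. For $\kappa>0$ and $x\in\p\Om$ set
\begin{equation}\label{rec}
Z_0=\ol B\cap\{s_x\le t_0\},\qquad Z_{k+1}=(Z_k)_{[\kappa t_k^{d/2}]}\cap\{s_x\le t_{k+1}\}.
\end{equation}

\begin{defn}
The number $\kappa$ is \emph{admissible} if $\theta/2\in Z_k$ for every $k\ge0$, every $x\in\p\Om$ and every outer unit normal $\theta$ of $\Om$ at $x$. We let $\kappa_*$ be the supremum of the admissible numbers, with $\kappa_*=0$ if there are none.
\end{defn}

We also use more explicit quantities. For a unit vector $\theta$ let $\Om_\theta(t)=\{x\in\ol\Om:x\cdot\theta\ge s(\theta)-t\}$ be the cap of depth $t$, and for $q>0$ put
\[
\gamma_\theta(t)=\frac{|\Om_\theta(t)+t\ol B|}{t^{d/2}},\qquad
\W_q=\sup_{|\theta|=1}\Big(\int_0^h\gamma_\theta(t)^q\,\frac{dt}t\Big)^{1/q}.
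\]
Finally, let
\[
q_d=\frac2{\lfloor d/2\rfloor+1},\qquad\text{so that}\quad q_2=q_3=1,\quad q_4=q_5=\tfrac23,\quad\dots
\]

\subsubsection{Main results}
In Theorems A and B the constants $c,C>0$ depend only on $d$.

\begin{AAA}
Let $\Om\subset\R^d$ be any bounded convex domain. There is a number $K^*\in[0,\infty)$ with
\begin{equation}\label{estA}
c\,\frac{\lambda_0^d\,\kappa_*^2}{\psi_+}\le K^*\le C\,\frac{\lambda_0^d\,\kappa_*^2}{\psi_-},
\end{equation}
such that \eqref{main} has a classical solution for $0<K\le K^*$, and has no weak solution or super-solution for $K>K^*$. In particular, \eqref{main} is solvable for some $K>0$ if and only if $\kappa_*>0$.
\end{AAA}

\begin{BBB}
For every bounded convex domain $\Om\subset\R^d$,
\begin{equation}\label{estB}
\frac{c\,\lambda_0^d}{\psi_+\W_{q_d}^2}\le K^*\le\frac{C\,\lambda_0^d}{\psi_-\W_1^2}.
\end{equation}
In particular, for $d=2$ and $d=3$ problem \eqref{main} is solvable for some $K>0$ if and only if
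\begin{equation}\label{crit}
\sup_\Pi\int_\Om\frac{dx}{\dist(x,\Pi)^{d/2}}<\infty,
\end{equation}
where $\Pi$ runs over the support hyperplanes of $\Om$.
\end{BBB}

Condition \eqref{crit} is equivalent to $\W_1<\infty$, so it is necessary in all dimensions. It is natural to expect that it is always sufficient, but this is false.

\begin{CCC}
For every $d\ge4$ there is a bounded convex domain $\Om\subset\R^d$ with $K^*=0$ and $\W_q<\infty$ for all $q>q_d$. Thus \eqref{crit} is not sufficient for $d\ge4$, and the exponent $q_d$ in \eqref{estB} cannot be increased.
\end{CCC}

For $d\ge4$ the exact condition is therefore the recursive one of Theorem A. We do not have a closed formula for it.

Theorem A is proved in Sections \ref{sec-dual} and \ref{sec-float}, Theorem B in Section \ref{sec-caps}, and Theorem C in the Appendix.

\begin{example}
Suppose that the caps of depth $t$ have diameter $O(t^{1/r})$, uniformly in $\theta$. Then $\gamma_\theta(t)=O(t^{1+(d-1)/r-d/2})$, so $K^*>0$ whenever $r(d-2)<2(d-1)$. Uniform convexity corresponds to $r=2$. The unit ball of $\ell^r$, $1<r<\infty$, has this property with exponent $\max(r,2)$ by \cite{Ha}, and its caps at $e_d$ have volume of order $t^{1+(d-1)/r}$. Hence it has $K^*>0$ if and only if $r(d-2)<2(d-1)$. A domain with a $(d-1)$-dimensional face violates \eqref{crit}.
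\end{example}

\begin{example}
If $\Om$ rolls freely inside a ball of radius $R$, then $\gamma_\theta(t)\le Ct^{1/2}(R+h)^{(d-1)/2}$ for $t\le h$. So there is a classical solution as soon as
\[
K\psi_+\le c\,\lambda_0^d\,h^{-1}(R+h)^{1-d}.
\]
For balls this has the right order, by \eqref{estB}. The sufficient condition for a weak solution in \cite[(3.1)]{AK} has the order $\lambda_0^d(R+h)^{-d}$.
\end{example}

\begin{remark}
We do not claim that every weak solution is classical, since (b) says nothing at corners of $\Gamma$. This already matters for $K=0$. Take $d=2$, $\Om=B$ and $h_0=\lambda_0=1$. Form the convex hull of the body under the cone $u=\min(1,2-|x|)$ and a point $(x_0,0)$ with $|x_0|>2$. Its upper boundary satisfies (a) and (b), and its free boundary has a corner. So the uniqueness statement in \cite[Theorem A]{AK} needs an additional condition at singular points.
\end{remark}

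\noindent\textbf{Notation.} Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$. We write $x=(x',x_d)$, and $M\phi(E)=|\p\phi(E)|$ for the Monge--Amp\`ere measure of a convex function $\phi$. For a bounded convex set $U$, we denote by $\frac12U$ its dilate about its centre of mass.

\subsection{Related works}
The closest work is \cite{AK}. With both boundary components fixed, $K$-surfaces spanning strictly convex curves in parallel planes were constructed by Hoffman, Rosenberg and Spruck \cite{HRS}. The principle that a barrier yields a $K$-surface with the same fixed boundary goes back to Guan and Spruck \cite{GS} and Trudinger and Wang \cite{TW}, and a Perron construction is used in \cite{AK}. Our main concern is to decide when a barrier exists. Espin and Karakhanyan \cite{EK} studied mixed boundary conditions on fixed smooth annuli. The exterior Dirichlet problem has been treated for smooth strictly convex inner boundaries \cite{CL} and under an enclosing sphere condition \cite{WB}.

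The exponent $d/2$ is familiar from Caffarelli's bound \cite{C3} on the dimension of the flat pieces of a function with $\det D^2\phi\ge1$. Our proof of necessity uses volumes of sections, as does Mooney's proof of that bound \cite{Mo}. For the interior Dirichlet problem, Nie \cite{Nie} recently found the thresholds for finite slope at flat boundary pieces.

After a Legendre transform, \eqref{main} becomes an obstacle problem related to that of Savin \cite{Sa}, with the cone $s$ as the obstacle. We solve it by Aleksandrov's variational method for the Minkowski problem (see \cite{Sch}). Regularity comes from Caffarelli's centred sections \cite{C2} and the solution of the capillary Minkowski problem by Mei, Wang and Weng \cite{MWW}. Convex floating bodies were introduced in \cite{BL,SW}. Lemma \ref{lem-bal} combines martingale renorming in the style of Pisier \cite{Pi} with the bisection argument of M\'oricz \cite{Mor}.

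\section{The dual obstacle problem}\label{sec-dual}

Replacing $u$ by $u/\lambda_0$ and $\psi(r)$ by $\lambda_0^{-d}\psi(\lambda_0r)$, we assume from now on that $\lambda_0=1$ and $h_0=h$. We put
\[
f(p)=\frac1{K\psi(|p|)},\qquad f_-=\frac1{K\psi_+},\qquad f_+=\frac1{K\psi_-}.
\]

\subsection{Preliminaries}
We use the following known results. The first two are the interior gradient bound and Aleksandrov's maximum principle, in the affine invariant form given by John's lemma; see \cite{Fi}. In both, $U$ is a bounded open convex set and $\phi$ is convex on $U$.

\begin{itemize}
\item[(F1)] If the oscillation of $\phi$ is at most $t$, then $|U|\,M\phi(\frac12U)\le Ct^d$. If moreover $M\phi\ge b\,dx$, then $b|U|^2\le Ct^d$.
\item[(F2)] If $\phi\in C(\ol U)$ vanishes on $\p U$ and $y$ lies on a chord $[y_1,y_2]$ of $U$, then
\[
|\phi(y)|^d\le C\,\frac{|y-y_1|}{|y_2-y_1|}\,|U|\,M\phi(U).
\]
\item[(F3)] (\cite{C1}, \cite{Fi}) Suppose that the density of $M\phi$ lies between two positive constants in an open set. Then the contact set of $\phi$ with a supporting affine function is a single point or has no extreme point in that open set. Where $\phi$ is strictly convex it is $C^{1,\alpha}$, and it is $C^{2,\alpha}$ if the density is $C^\alpha$.
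\item[(F4)] (\cite{C2}) Let $\phi:\R^d\to\R$ be convex, with no complete line in its graph. For all $y\in\R^d$ and $t>0$ there is an affine function $\ell$ with $\ell(y)=\phi(y)+t$ such that the \emph{centred section} $\{\phi<\ell\}$ is bounded and has centre of mass $y$.
\item[(F5)] (\cite[Theorem 1.1]{MWW}; see also \cite[Corollary 1.2]{MW}) Let $\Sigma\subset\mathbb S^d$ be a closed spherical cap with centre $-e_{d+1}$ and radius less than $\pi/2$. Let $F>0$ be smooth on $\Sigma$, with $\int_\Sigma\nu_iF(\nu)\,d\nu=0$ for $i\le d$. Then there is a convex body bounded by a horizontal top face and a hypersurface which is smooth and positively curved up to its boundary, has Gauss image $\Sigma$, and has Gauss curvature $1/F(\nu)$ at the point with normal $\nu$.
\end{itemize}

We also use two standard facts: $M(\phi_1+\phi_2)\ge M\phi_1$ for convex $\phi_1,\phi_2$, and the slopes that are subgradients of a convex function at more than one point form a null set.

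\subsection{Barriers and a variational problem}
Let $\A$ be the class of convex $1$-Lipschitz functions $w\ge0$ on $\R^d$ such that $w=0$ on $\Om$, the set $D=\{w<h\}$ is bounded, and $w=h+\dist(\cdot,D)$ outside $D$. A convex $1$-Lipschitz function on $\ol D$ that equals $h$ on $\p D$ has a convex extension given by the last formula, namely $\min_{y\in\ol D}(w(y)+|x-y|)$.

The \emph{transform} of $w\in\A$ is
\[
v(p)=\max_{x\in\ol D}\,(p\cdot x-w(x)),\qquad p\in\R^d.
\]
On $\ol B$ it coincides with the Legendre transform of $w$. Hence $w(x)=\max_{p\in\ol B}(p\cdot x-v(p))$, and the maximizers are the elements of $\p w(x)$. We have $v\ge s$ and $v(0)=0$. For $p\in\ol B$,
\begin{equation}\label{contact}
v(p)=s(p)\quad\Longleftrightarrow\quad p\in\p w(x)\ \text{ for some }x\in\ol\Om.
\end{equation}
Moreover $Mv$ equals the measure $\mu_w(E)=|\{x\in D:\na w(x)\in E\}|$, which is carried by $\ol B$. We call $w\in\A$ a \emph{barrier} if
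\begin{equation}\label{barrier}
\mu_w\le|\Om|\,\delta_0+f\,dp.
\end{equation}

\begin{lem}\label{lem-super}
If $u$ is a super-solution, then $w=h-u$ extends to a barrier, and $Mw\ge f_+^{-1}dx$ in $D\setminus\ol\Om$. Moreover $w\le\dist(\cdot,\Om)$ and $\ol\Om+h\ol B\subset\ol D$.
\end{lem}

\begin{proof}
Let $x\in D$. At a point of $\Gamma$ nearest to $x$ the support hyperplane is unique, so (b) and concavity give $u(x)\le\dist(x,\Gamma)$. If $p\in\p w(x)$, then moving from $x$ in the direction of $p$ shows that $|p|\dist(x,\Gamma)\le u(x)$. Thus $w$ is $1$-Lipschitz. It is nonnegative because it is convex and vanishes on an open set. So it extends to an element of $\A$, and the last two assertions follow.

The bound on $Mw$ is immediate from (a). To get \eqref{barrier}, apply (a) to the set of points of $D\setminus\ol\Om$ at which $\na w$ exists and lies in a given Borel set.
\end{proof}

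\begin{lem}[Double obstacle problem]\label{lem-var}
Let $\ol v\in C(\ol B)$ satisfy $\ol v\ge s$ and $\ol v(0)=0$. There is $w\in\A$ whose transform satisfies $s\le v\le\ol v$ on $\ol B$, and such that, in $\ol B$,
\[
\mu_w\ge f\,dp\ \text{ on }\{v>s\},\qquad \mu_w\le f\,dp\ \text{ on }\{v<\ol v\}.
\]
\end{lem}

\begin{proof}
For $g\in C(\ol B)$ put $g^*(x)=\max_{p\in\ol B}(p\cdot x-g(p))$ and
\[
J(g)=\int_Bgf\,dp-\int_{\R^d}(h-g^*)_+\,dx.
\]
We minimize $J$ under the constraint $s\le g\le\ol v$. For such $g$ the function $g^*$ is convex and $1$-Lipschitz, $0\le g^*\le\dist(\cdot,\Om)$, and $\{g^*<h\}$ lies in a fixed ball. Let $w\in\A$ agree with $g^*$ on $\{g^*\le h\}$. Its transform satisfies $s\le v\le g$ and $v^*=w$, so $J(v)\le J(g)$. These transforms are uniformly Lipschitz. Hence a minimizer exists, and we may take it to be the transform $v$ of some $w\in\A$.

Let $\eta\in C(\ol B)$. If $w$ is differentiable at $x$, the maximizer defining $v^*(x)$ is unique, so the derivative of $(v+\e\eta)^*(x)$ at $\e=0$ is $-\eta(\na w(x))$. The difference quotients are bounded by $\max|\eta|$, and $|\{w=h\}|=0$. Therefore
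\[
\frac d{d\e}\Big|_{\e=0}J(v+\e\eta)=\int_B\eta f\,dp-\int\eta\,d\mu_w.
\]
It remains to take $\eta\le0$ supported in $\{v>s\}$, and then $\eta\ge0$ supported in $\{v<\ol v\}$.
\end{proof}

\subsection{Regularity of the solution and of the free boundary}

\begin{prop}\label{prop-reg}
If a barrier exists, then \eqref{main} has a classical solution.
\end{prop}

\begin{proof}
Let $\ol w$ be a barrier with transform $\ol v$, and let $w,v$ be given by Lemma \ref{lem-var}. Then $w\ge\ol w$, so $D\subset\{\ol w<h\}$. If $p=\na w(x)$ and $v(p)=\ol v(p)$, then $\ol v(p)\le p\cdot x-\ol w(x)$, that is, $p\in\p\ol w(x)$. Hence $\mu_w\le\mu_{\ol w}$ on $\{v=\ol v\}$. It follows that $w$ is a barrier and that $\mu_w=f\,dp$ on $\ol B\cap\{v>s\}$. The convex set $\{w=0\}$ has volume at most $\mu_w(\{0\})\le|\Om|$, so it equals $\ol\Om$. We show that $u=h-w$ is a classical solution. In this proof the constants $C_i$ may depend on all the data.

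\smallskip
\textbf{Step 1.} \emph{The equation.} We claim that
\begin{equation}\label{eq-w}
\int_{\p w(E)}f\,dp=|E\cap D|\qquad\text{for all Borel sets }E\subset\R^d\setminus\ol\Om.
\end{equation}
Let $\mathcal N$ be the null set of slopes that are subgradients of $w$ at more than one point; it contains $0$. By \eqref{contact}, $v>s$ on $\p w(E)\setminus\mathcal N$. So the left side of \eqref{eq-w} equals
\[
\mu_w(\p w(E)\setminus\mathcal N)=|\{x\in E\cap D:\na w(x)\notin\mathcal N\}|.
\]
By \eqref{barrier}, $\na w\notin\mathcal N$ almost everywhere in $D\setminus\ol\Om$, and the claim follows. In particular, $Mw$ is comparable to $\chi_D\,dx$ in $\R^d\setminus\ol\Om$.

\smallskip
\textbf{Step 2.} \emph{No unit vector is a subgradient at a point of $D$.} Suppose that $e_d\in\p w(0)$ with $0\in D$. Since $w$ is $1$-Lipschitz,
\[
0\le w(x)-w(0)-x_d\le|x|-x_d.
\]
For small $r>0$ we get $w(re_d)=w(0)+r>0$, so $re_d\in D\setminus\ol\Om$. Near this point $|x|-x_d\le C_1|x'|^2$. Apply (F1) in a cylinder of small fixed height and radius $\rho$ around it. This gives $\rho^{2d-2}\le C_2\rho^{2d}$, which is false for small $\rho$.

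On the other hand, all subgradients at points outside $\ol D$ are unit vectors, because $w=h+\dist(\cdot,D)$ there.

\smallskip
\textbf{Step 3.} \emph{Differentiability on $\Gamma$.} Let $0\in\Gamma$. For $y\in D$ and $t>0$ let $S=\{w<\ell\}$ be a centred section as in (F4). Since $y$ is the centre of mass of $S$ and $\ell-w$ is concave,
\begin{equation}\label{centred}
y-\tfrac1d(S-y)\subset S,\qquad \ell-w\le(d+1)t\ \text{ in }\R^d.
\end{equation}

We first show that $S\cap\ol\Om=\emptyset$ if $|y|$ and $t$ are small. Otherwise there are sections $S_j$ with $y_j\to0$ and $t_j\to0$, and points $z_j\in S_j\cap\ol\Om$ with $z_j\to z$. The slopes of the $\ell_j$ lie in $\ol B$, so we may assume that $\ell_j$ converges. By \eqref{centred} the limit supports $w$ both at $z\in D$ and at $-z/d\notin\ol D$. This contradicts Step 2.

For such sections, Step 1 and the convexity of $D\ni y$ give
\[
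Mw(S)\le C_3|S\cap D|\le2^dC_3|\tfrac12S\cap D|\le C_4Mw(\tfrac12S).
\]
By (F1) and \eqref{centred},
\begin{equation}\label{mass}
|S|\,Mw(S)\le C_5t^d.
\end{equation}

Suppose that $w$ is not differentiable at $0$. The directions along which it is differentiable form a proper subspace. So it fails to be differentiable along some unit vector $e$ pointing into $D$. Subtracting an affine function from $r\mapsto w(re)$, we obtain a convex function $\varphi\ge0$ and $\beta>0$ with
\[
\varphi(r)=o(r)\ \text{ as }r\downarrow0,\qquad \varphi(r)\ge\beta|r|\ \text{ for }r<0.
\]
Fix a small $\e>0$, take $y=re$ and $t=\e r$, and let $r$ be much smaller still. Let $l$ be the restriction of $\ell$ to the line $\R e$, minus the same affine function, and let $(a,b)=\{\varphi<l\}$.

We have $l(r)=(\e+o(1))r$. By \eqref{centred}, $l(0)$ and $l(2r)$ are at most $(d+1+o(1))\e r$. Hence $|l'|\le(d+1)\e$. If $a<0$, then $\beta|a|\le l(a)\le(d+1)\e(r+|a|)$. So in any case $a\ge-C_6\e r\ge-r$, and \eqref{centred} gives $b\le(2d+1)r$. Consequently $l(b)=\varphi(b)=o(r)$, which is less than $l(r)$. Thus $l$ is decreasing and $l(0)\ge l(r)\ge t$.

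We have found that $(\ell-w)(0)\ge t$, while $0$ lies within $C_6\e r$ of an endpoint of a chord of $S$ of length at least $r$. Now (F2) and \eqref{mass} give $t^d\le C_7\e t^d$, a contradiction for small $\e$.

So $w$ is differentiable on $\Gamma$. Every outer unit normal of $D$ at a point of $\Gamma$ is a subgradient of $w$ there. Hence $\Gamma$ is $C^1$ and $\na w$ is its outer unit normal. Together with \eqref{eq-w}, this shows that $u$ is a weak solution.

\smallskip
\textbf{Step 4.} \emph{Interior smoothness.} Consider a supporting affine function at a point of $D\setminus\ol\Om$. By Steps 2 and 3 its contact set is a compact subset of $D$. If this set were not a point, then by (F3) all its extreme points would lie in $\ol\Om$. Then the whole set would lie in $\ol\Om$, which is false. So $w$ is strictly convex in $D\setminus\ol\Om$, and $C^{1,\alpha}$ there by (F3). Now \eqref{eq-w} reads $Mw=K\psi(|\na w|)\,dx$, and $\na w\ne0$. By (F3) and Schauder theory, $w$ is smooth in $D\setminus\ol\Om$, with $D^2w>0$.

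\smallskip
\textbf{Step 5.} \emph{Smoothness up to $\Gamma$.} By \eqref{contact} and Step 2, $v>s$ on $\p B$, hence in a collar $\{1-\delta<|p|<1\}$. Each $p$ in the collar is a subgradient of $w$ at a point that lies in $D$ by Step 3, and outside $\ol\Om$ by \eqref{contact}. By Step 4, $v$ is smooth in the collar, with $D^2v>0$ and $\det D^2v=f$.

Let $\chi\in C_c^\infty(B)$ equal $1$ near $(1-\delta)\ol B$, let $v_\e$ be a mollification of $v$, and put
\[
\hat v=v+\chi\,(v_\e+\e|p|^2-v).
\]
For small $\e$ this function is convex on $\R^d$, and smooth in $B$ with $D^2\hat v>0$. It equals $v$ outside a compact subset of $B$. Since $Mv=\mu_w$ vanishes outside $B$, we get $M\hat v=\hat f\chi_B\,dp$, where $\hat f$ is smooth and positive on $\ol B$.

The Legendre transform $\hat w$ of $\hat v$ is finite exactly on $\ol D$. It equals $w$ near $\Gamma$, because there $\na w$ is close to $\p B$. Consider the convex body $\{(x,z):x\in\ol D,\ \hat w(x)\le z\le h\}$. Its surface area measure is the sum of an atom at $e_{d+1}$ and the image of $(1+|p|^2)^{1/2}\hat f\chi_B\,dp$ under the map $p\mapsto(p,-1)/(1+|p|^2)^{1/2}$. This image has a smooth positive density $F$ on the closed cap of radius $\pi/4$ about $-e_{d+1}$.

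A surface area measure has its barycentre at the origin. Therefore $F$ satisfies the hypothesis of (F5), and the mass of the atom is determined by $F$. The body given by (F5) thus has the same surface area measure as ours. By Minkowski's uniqueness theorem \cite{Sch}, the two are translates. Hence $\Gamma$ is smooth with positive curvatures, and $w$ is smooth up to $\Gamma$ with $D^2w>0$.
\end{proof}

\begin{lem}\label{lem-K}
The set of $K>0$ for which a barrier exists is $(0,K^*]$ for some $K^*\in[0,\infty)$.
\end{lem}

\begin{proof}
A barrier for $K$ is a barrier for all smaller values. By \eqref{barrier},
\[
0<|\Om+hB|-|\Om|\le|D|-|\Om|\le f_+|B|.
\]
So the supremum $K^*$ of the set is finite. Suppose $K^*>0$, and take barriers $w_j$ for $K_j\uparrow K^*$. The convex sets $D_j\supset\Om$ have bounded volumes, so they are uniformly bounded. A subsequence of $w_j$ converges locally uniformly to some $w\in\A$. Then $\na w_j\to\na w$ and $\chi_{D_j}\to\chi_D$ almost everywhere. So $\mu_{w_j}\to\mu_w$ weakly, and \eqref{barrier} passes to the limit.
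\end{proof}

\section{The floating body criterion}\label{sec-float}

We now prove \eqref{estA}, by comparing the sets \eqref{rec} with the sublevel sets of the transform.

\begin{prop}[Sufficiency]\label{prop-suff}
If $\kappa$ is admissible and $\kappa^2f_-\ge C$, then a barrier exists.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-var} with $\ol v(p)=s(p)+h|p|$. Fix $x\in\p\Om$ and put $V(p)=v(p)-p\cdot x$. Then $V(0)=0$ and $s_x\le V\le s_x+h$ on $\ol B$. We claim that
\begin{equation}\label{decay}
V\le4t_k\quad\text{on }Z_k.
\end{equation}
This is clear for $k=0$. Assume it for $k$, and suppose that $V(p_0)>2t_k$ at some $p_0\in Z_{k+1}$. Let $\ell$ be a supporting affine function of $V$ at $p_0$. Since $\ell(0)\le0$, the set $\{\ell>t_k\}$ is a half-space $H_\xi$, and it contains $p_0$. On $Q=Z_k\cap H_\xi$ we have
\[
V\ge\ell>t_k\ge s_x,\qquad 0\le V-\ell\le3t_k.
\]
The first inequality gives $MV\ge f_-\,dp$ on $Q$. By (F1), $|Q|\le Cf_-^{-1/2}t_k^{d/2}\le\kappa t_k^{d/2}$. So $H_\xi$ is removed in \eqref{rec}, which contradicts $p_0\in Z_{k+1}$. This proves \eqref{decay}.

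As $\kappa$ is admissible, \eqref{decay} gives $v(\theta/2)=s(\theta/2)$ for every unit vector $\theta$. The function $v-s$ is nonnegative and convex on each ray from the origin. Hence $v=s$ on $\frac12\ol B$, and
\[
v-s\le h(2|p|-1)_+<h|p|\qquad\text{for }0<|p|<1.
\]
So $\mu_w\le f\,dp$ in $B\setminus\{0\}$, and also on $\p B\cap\{v<\ol v\}$.

The equality $v=s$ on $\frac12\ol B$ implies $w\ge\frac12\dist(\cdot,\Om)$, so $\mu_w(\{0\})=|\Om|$. Finally, let $|p|=1$, $v(p)=\ol v(p)$ and $p\in\p w(y)$. Then
\[
w(y)+h=p\cdot y-s(p)\le\dist(y,\Om)\le2w(y),
\]
so $y\notin D$. Thus $\mu_w$ vanishes on $\p B\cap\{v=\ol v\}$, and \eqref{barrier} holds.
\end{proof}

\begin{prop}[Necessity]\label{prop-nec}
If a super-solution exists, then $\kappa=cf_+^{-1/2}$ is admissible.
\end{prop}

\begin{proof}
Let $w$ and $D$ be as in Lemma \ref{lem-super}, and put
\[
w_1=\tfrac14w+\tfrac12\dist(\cdot,\Om),\qquad v_1(p)=\max_{y\in\ol D}\,(p\cdot y-w_1(y)).
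\]
Then $\frac12\dist(\cdot,\Om)\le w_1\le\frac34\dist(\cdot,\Om)$, and $\ol D\supset\ol\Om+h\ol B$. Consequently
\begin{equation}\label{v1}
v_1\ge s,\qquad v_1=s\ \text{ on }\tfrac12\ol B,\qquad v_1(p)\ge s(p)+\tfrac14h|p|\ \text{ for }|p|\ge1.
\end{equation}
Also $Mw_1\ge4^{-d}f_+^{-1}dx$ in $D\setminus\ol\Om$. If $E\not\ni0$ is compact, then almost every point of $\p v_1(E)$ lies in $D\setminus\ol\Om$ and is a point where $\na w_1$ exists and belongs to $E$. Hence
\begin{equation}\label{Mv1}
Mv_1\le4^df_+\,dp\quad\text{in }\R^d\setminus\{0\}.
\end{equation}

Fix $x\in\p\Om$, put $V(p)=v_1(p)-p\cdot x\ge s_x(p)$, and define
\[
Y_k=\{p:\ V(p)\le t_k|p|/8\}.
\]
By \eqref{v1}, $Y_k\subset B\cap\{s_x\le t_k\}$, and $\theta/2\in Y_k$ for each outer unit normal $\theta$ at $x$. So it is enough to show that $Y_k\subset Z_k$. This holds for $k=0$. Assume it for $k$, write $t=t_k$, and let $p_0\in Y_{k+1}$, $p_0\ne0$. Since $V$ is homogeneous in $\frac12\ol B$ and $Z_{k+1}$ is convex and contains $0$, we may assume that $|p_0|\ge\frac12$.

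Consider
\[
\phi(p)=V(p)-\frac t8\,\frac{p\cdot p_0}{|p_0|},\qquad U=\{\phi<0\}.
\]
The set $U$ is open and convex, and $U\subset Y_k\setminus\{0\}\subset Z_k$. We have $\phi\ge-t/8$ in $U$ and $\phi(p_0)\le-t/32$.

Let $H_\xi$ be any half-space containing $p_0$. Put $\beta=\max_{p\in\ol U}(p-p_0)\cdot\xi>0$ and
\[
\ell(p)=-\frac t{64}\Big(1-\frac{(p-p_0)\cdot\xi}\beta\Big),\qquad U'=U\cap\{\phi<\ell\}.
\]
Since $\ell\le0$ on $\ol U$, the function $\phi-\ell$ vanishes on $\p U'$. At $p_0$ it is at most $-t/64$. So (F2) and \eqref{Mv1} give $|U'|\ge cf_+^{-1/2}t^{d/2}$.

On $U'$ we have $\ell>-t/8$, that is, $(p-p_0)\cdot\xi>-7\beta$. The homothety of ratio $1/8$, centred at a point where the maximum $\beta$ is attained, therefore maps $U'$ into $U\cap H_\xi$. Thus $|Z_k\cap H_\xi|\ge8^{-d}|U'|>\kappa t^{d/2}$, provided the constant in $\kappa$ is small. No half-space containing $p_0$ is removed, and so $p_0\in Z_{k+1}$.
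\end{proof}

\begin{proof}[Proof of Theorem A]
Let $K^*$ be as in Lemma \ref{lem-K}. For $0<K\le K^*$, Proposition \ref{prop-reg} gives a classical solution. For $K>K^*$ there is no super-solution, by Lemma \ref{lem-super}. Propositions \ref{prop-suff} and \ref{prop-nec} give the two inequalities in \eqref{estA}.
\end{proof}

\section{Volumes of caps}\label{sec-caps}

In this section we fix a point of $\p\Om$ and an outer unit normal $\theta$ at it. We choose coordinates in which the point is $0$ and $\theta=e_d$, and we write $\widehat\Om(t)=\Om_\theta(t)+t\ol B$. By convexity,
\begin{equation}\label{doubling}
\widehat\Om(t)\subset\widehat\Om(2t)\subset2\,\widehat\Om(t).
\end{equation}
So $\gamma_\theta$ varies by a bounded factor on each dyadic interval, and the integral defining $\W_q$ is comparable to $\sum_{k\ge0}\gamma_\theta(t_k)^q$. In particular, finiteness of $\W_q$ implies the same for all larger exponents.

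\subsection{The necessary condition}

\begin{prop}\label{prop-W1}
If a super-solution exists, then $\W_1\le Cf_+^{1/2}$.
\end{prop}

\begin{proof}
Let $w$ be as in Lemma \ref{lem-super}, and put $\tau(g)=\max_{x\in\ol D}(gx_d-w(x))$ for $0\le g\le2$. This function is convex and nondecreasing, with $\tau(0)=0$. Testing with $x=he_d$ gives $\tau(2)\ge h$.

Let $g$ be a point of differentiability at which $t=\tau(g)\in(0,h)$, and let $y$ be a maximizer. Then $y_d=\tau'(g)$. Let $Q\subset\ol D$ be the convex hull of $y$ and $\widehat\Om(t)$. On $\widehat\Om(t)$ we have $w\le t$ and $-2t\le x_d\le t$. By convexity,
\[
0\le w(x)-(gx_d-t)\le6t\quad\text{on }Q.
\]

Some horizontal section of $\widehat\Om(t)$ has area at least $|\widehat\Om(t)|/3t$. If $y_d\ge2t$, the cone over this section with vertex $y$ shows that $|Q|\ge c\,y_d|\widehat\Om(t)|/t$. If $y_d<2t$, the same bound is trivial. Moreover $Q$ contains $te_d$ and lies in $\{x_d\ge-2t\}$. So $Q^+=Q\cap\{x_d>0\}$ has volume at least $3^{-d}|Q|$.

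The set $Q^+$ is disjoint from $\ol\Om$, so (F1) gives $|Q^+|\le Cf_+^{1/2}t^{d/2}$. Altogether,
\[
\tau'(g)\,\frac{\gamma_\theta(\tau(g))}{\tau(g)}\le Cf_+^{1/2}.
\]
Now integrate over the interval $\{g\in(0,2):0<\tau(g)<h\}$.
\end{proof}

\subsection{A balancing lemma}
To show that $\theta/2\in Z_k$, we shall follow a chain of points and keep its position bounded in a sequence of different norms. The next lemma allows us to do so when the steps are only square summable.

\begin{lem}\label{lem-bal}
Let $|\cdot|_0\le|\cdot|_1\le\dots\le|\cdot|_N$ be seminorms on $\R^d$, and let $\e_j>0$ satisfy $\sum_j\e_j^2\le1$. There are convex functions $F_0,\dots,F_N$ on $\R^d$ with $F_j\ge|\cdot|_j$ and $F_N(0)\le C$, which have the following property. For each $j<N$ and $y\in\R^d$ there is $\xi\in\R^d$ such that $|\xi\cdot z|\le|z|_j$ for all $z$, and
\begin{equation}\label{step}
F_j(y+z)\le F_{j+1}(y)+\xi\cdot z\qquad\text{whenever }|z|_j\le\e_j.
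\end{equation}
\end{lem}

\begin{proof}
Put $F_0=|\cdot|_0$ and
\[
F_{j+1}(y)=\max\Big\{|y|_{j+1},\ \sup_{|z|_j\le2\e_j}\frac{F_j(y+z)+F_j(y-z)}2\Big\}.
\]
By induction $F_j$ is convex and $1$-Lipschitz with respect to $|\cdot|_j$. Take $\xi\in\p F_j(y)$. For $|z|_j\le\e_j$,
\[
F_j(y+z)\le\tfrac12F_j(y)+\tfrac12F_j(y+2z)\le F_{j+1}(y)+\tfrac12\big(F_j(y)-F_j(y-2z)\big),
\]
which gives \eqref{step}.

It remains to bound $F_N(0)$. Start from $P_N=0$ and set $P_j=P_{j+1}+\delta_j$, where $\delta_j=\pm z_j$. Here the signs are independent and fair, and $z_j$ nearly attains the supremum above for $y=P_{j+1}$. By induction, $F_N(0)\le\mathbb E\max_j|P_j|_j+1$. The $\delta_j$ are martingale differences, indexed backwards, with $|\delta_j|_j\le2\e_j$.

For an interval $I=[i_0,i_1]$ of indices put
\[
X_I=\max_{i\in I}\Big|\sum_{j=i}^{i_1}\delta_j\Big|_i,\qquad\Sigma_I=\sum_{j\in I}\e_j^2,
\]
with $X_\emptyset=0$. We show by induction on the length of $I$ that $\|X_I\|_{L^4}\le A\,\Sigma_I^{1/2}$, with $A=A(d)$. Choose $n\in I$ such that $I'=[i_0,n-1]$ and $I''=[n+1,i_1]$ satisfy $\Sigma_{I'},\Sigma_{I''}\le\Sigma_I/2$. Since the seminorms increase,
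\[
X_I\le\max(X_{I'},X_{I''})+\Big|\sum_{j=n}^{i_1}\delta_j\Big|_n,
\]
and $|\delta_j|_n\le2\e_j$ for $j\ge n$. By John's lemma and Azuma's inequality, the last term has $L^4$ norm at most $C\Sigma_I^{1/2}$. The fourth moment of the maximum is at most $2A^4(\Sigma_I/2)^2$. Therefore
\[
\|X_I\|_{L^4}\le(2^{-1/4}A+C)\,\Sigma_I^{1/2},
\]
and the induction closes if $A$ is large. The case $I=[0,N-1]$ gives $F_N(0)\le A+1$.
\end{proof}

\subsection{The sufficient condition}

\begin{prop}\label{prop-Wq}
If $\W_{q_d}<\infty$, then $\kappa=c/\W_{q_d}$ is admissible.
\end{prop}

\begin{proof}
Put $m=\lfloor d/2\rfloor-1$, so that $q:=q_d=2/(m+2)\le1$. We must show that $e_d/2\in Z_N$ for all $N$, where the sets $Z_k$ correspond to the point $x=0$.

\smallskip
\textbf{Step 1.} \emph{Norms attached to the caps.} Let $\pi x=x'$, and for $k\ge0$ define
\[
A_k=t_k^{-1}\,\pi\big(\widehat\Om(t_k)-\widehat\Om(t_k)\big)\subset\R^{d-1},\qquad\|y\|_k=\max_{x'\in A_k}x'\cdot y.
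\]
For $k<0$ put $\|\cdot\|_k=0$. For $k\ge0$ we have $\|y\|_k\ge|y|$, and \eqref{doubling} gives $A_k\subset A_{k+1}\subset2A_k$. The set $\widehat\Om(t)$ contains a vertical segment of length $2t$, so $t|\pi\widehat\Om(t)|\le C|\widehat\Om(t)|$. By the Rogers--Shephard inequality,
\[
g_k:=t_k^{d/2}|A_k|\le C\gamma_\theta(t_k).
\]
Next we observe that
\begin{equation}\label{inside}
\|p'\|_k\le\tfrac14,\quad|p_d-\tfrac12|\le\tfrac14\qquad\Longrightarrow\qquad p\in\ol B,\quad s(p)\le t_k.
\end{equation}
Indeed, for $x\in\Om_\theta(t_k)$ we have $p\cdot x\le t_k/4+x_d/4\le t_k$. This bound also gives $p\cdot x\le0$ on the base $\{x_d=-t_k\}$ of the cap. Every other point of $\Om$ is a positive multiple of a point of the base.

\smallskip
\textbf{Step 2.} \emph{The allowed steps.} Let $a=2^{1/(4d)}$ and define, for $j\ge0$,
\[
\Lambda_j=\sum_{i\ge0}a^{-|i-j|}g_i,\qquad S=\Big(\sum_{j\ge0}\Lambda_j^q\Big)^{1/q},\qquad\e_j=\Big(\frac{\Lambda_j}S\Big)^{q/2},\qquad L_j=\Big\lceil\log_a\frac1{\e_j}\Big\rceil.
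\]
Since $q\le1$, we have $S\le C\W_q$. Also $\sum\e_j^2=1$. Since $\Lambda_{j+1}\ge\Lambda_j/a$, we have $L_{j+1}\le L_j+1$, so $j-L_j$ is nondecreasing. Let $I_j=\{i\ge0:j-L_j\le i\le j\}$ and
\[
E_j=\{z\in\R^d:\ |z_d|\le\e_j\ \text{ and }\ \|z'\|_i\le a^{i-j}\text{ for all }i\in I_j\}.
\]
We claim that
\begin{equation}\label{vol}
|E_j|\ge c\,\e_j^{m+1}\,t_j^{d/2}/\Lambda_j.
\end{equation}

The projection $\pi E_j$ contains the polar of $\widetilde A=\sum_{i\in I_j}a^{j-i}A_i$. By John's lemma, $|E_j|\ge c\,\e_j/|\widetilde A|$. Expanding in mixed volumes,
\[
|\widetilde A|\le C\sum_{i_1\le\dots\le i_{d-1}}a^{(j-i_1)+\dots+(j-i_{d-1})}\,V(A_{i_1},\dots,A_{i_{d-1}}),
\]
where all indices lie in $I_j$. Fix $i=i_{m+1}$. The first $m+1$ bodies lie in $A_i$, and the other $d-2-m$ lie in $2^{j-i}A_i$. So the mixed volume is at most $2^{(j-i)(d-2-m)}|A_i|$. Summing the weights over $i_1,\dots,i_m$ gives at most $Ca^{mL_j}\le C\e_j^{-m}$. The remaining weights contribute at most $Ca^{d(j-i)}=C2^{(j-i)/4}$. Finally, $t_j^{d/2}|A_i|=2^{-(j-i)d/2}g_i$, and $d-2-m-\frac d2\le-\frac12$. Hence
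\[
t_j^{d/2}|\widetilde A|\le C\e_j^{-m}\sum_{0\le i\le j}2^{-(j-i)/4}g_i\le C\e_j^{-m}\Lambda_j,
\]
which proves \eqref{vol}.

\smallskip
\textbf{Step 3.} \emph{Chains stay bounded.} Fix $N$, and apply Lemma \ref{lem-bal} to the nondecreasing seminorms
\[
|z|_j=\max\big(\|z'\|_{j-L_j},\,|z_d|\big).
\]
Note that $|z|_j\le\e_j$ on $E_j$. Given $j<N$ and $y\in\R^d$, let $\xi$ be as in the lemma and put
\[
E_j(y)=\{z\in E_j:|\xi\cdot z|\le\e_j^2\}.
\]
On the symmetric convex body $E_j$ we have $|\xi\cdot z|\le\e_j$. By Brunn's theorem, the areas of its sections orthogonal to $\xi$ decrease away from the centre. So $|E_j(y)|\ge\e_j|E_j|$. As $\e_j^{m+2}=\Lambda_j/S$, estimate \eqref{vol} gives
\begin{equation}\label{vol2}
|E_j(y)|\ge c\,t_j^{d/2}/S.
\end{equation}

Consider any chain $P_N=0$, $P_j=P_{j+1}+z_j$, with $z_j\in E_j(P_{j+1})$ for $k\le j<N$. By \eqref{step},
\[
|P_j|_j\le F_j(P_j)\le F_N(0)+\sum_i\e_i^2\le C\qquad(k\le j\le N).
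\]
Let $n$ be the least $j\in[k,N)$ with $j-L_j\ge k$, and let $n=N$ if there is none. Then $\|P_n'\|_k\le|P_n|_n$. For $k\le j<n$ we have $k\in I_j$, so $\|z_j'\|_k\le a^{k-j}$. Thus $\|P_k'\|_k\le C$, and the last coordinate of $P_k$ is also bounded by $C$. By \eqref{inside} there is $\eta=\eta(d)>0$ such that, for every such chain,
\begin{equation}\label{safe}
p_k:=\tfrac12e_d+\eta P_k\in\ol B\cap\{s\le t_k\}.
\end{equation}

\smallskip
\textbf{Step 4.} \emph{Conclusion.} Choose the constant in $\kappa=c/\W_q$ so small that, by \eqref{vol2}, we always have $\frac12\eta^d|E_j(y)|>\kappa t_j^{d/2}$. Suppose that $p_N=e_d/2\notin Z_N$. We construct a chain with $p_j\notin Z_j$ for all $j$.

Assume that $p_{j+1}\notin Z_{j+1}$. By \eqref{safe} and \eqref{rec}, $p_{j+1}\notin(Z_j)_{[\kappa t_j^{d/2}]}$. The set $p_{j+1}+\eta E_j(P_{j+1})$ is symmetric about $p_{j+1}$, so every half-space containing $p_{j+1}$ contains at least half of its volume. If this set were contained in $Z_j$, then $p_{j+1}$ would lie in $Z_j$ and could not be removed. Hence there is $z_j\in E_j(P_{j+1})$ with $p_j\notin Z_j$.

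In the end we obtain $p_0\notin Z_0$, which contradicts \eqref{safe}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The upper bound in \eqref{estB} follows from Proposition \ref{prop-W1}. The lower bound follows from Proposition \ref{prop-Wq} and \eqref{estA}.

For $t\le h$, each cap $\Om_\theta(t)$ contains a ball of radius $c_\Om t$. It is obtained by shrinking a ball inside $\Om$ towards a support point. Therefore
\begin{equation}\label{thick}
|\Om_\theta(t)|\le|\Om_\theta(t)+t\ol B|\le C_\Om|\Om_\theta(t)|\qquad(0<t\le h),
\end{equation}
where $c_\Om$ and $C_\Om$ do not depend on $\theta$ or $t$. If $\Pi$ has outer normal $\theta$, the integral in \eqref{crit} equals $\frac d2\int_0^\infty|\Om_\theta(t)|\,t^{-1-d/2}dt$. So \eqref{crit} is equivalent to $\W_1<\infty$. Since $q_2=q_3=1$, the proof is complete.
\end{proof}

\appendix

\section{Non existence in dimensions four and higher}

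Here we prove Theorem C. The domain has a boundary point whose normal cone is large in $m$ directions, and near which the boundary is very flat in $m+1$ other directions. The recursion \eqref{rec} then erodes an $(m+1)$-dimensional ball by an amount of order $1/k$ at step $k$.

\subsection{The domain}
Let $d\ge4$, $m=\lfloor d/2\rfloor-1\ge1$ and $\iota=d-2m-2\in\{0,1\}$. Write points of $\R^{d-1}$ as $Y=(y,z,\zeta)\in\R^m\times\R^{m+1}\times\R^\iota$, where $\zeta$ is absent if $\iota=0$. For real $n\ge3$ put
\[
r(n)=1+\frac1{\log n},\qquad\eta(n)=|r'(n)|=\frac1{n\log^2n},\qquad r(\infty)=1.
\]
Define $\tau$ on $[0,r(3)]$ by $\tau=0$ on $[0,1]$ and $\tau(r(n))=e^{-n}$. At $r(n)$ we have
\begin{equation}\label{tau}
\tau'=\frac{e^{-n}}{\eta(n)},\qquad\tau''=\frac{e^{-n}}{\eta(n)^2}\Big(1-\frac1n-\frac2{n\log n}\Big)>0.
\end{equation}
So $\tau$ is $C^2$, convex and nondecreasing. Let
\[
b=\frac{m+2}{2m+2},\qquad G(\rho)=\rho\,|\log\rho|^{-b},\qquad T_n=G(e^{-n})=e^{-n}n^{-b}.
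\]
On $[0,e^{-3}]$ the function $G$ is convex and increasing, and $\rho G'+\rho^2G''\le CG$. Put
\[
\rho(Y)=\big(\tau(|y|)^2+|z|^2\big)^{1/2},\qquad\sigma(Y)=G(\rho(Y))+\zeta^2.
\]
Then $\sigma$ is convex on the compact convex set $U=\{|y|\le r(3),\ \rho\le e^{-3},\ |\zeta|\le1\}$. For a small $\delta>0$ we define
\[
\sigma^*(x')=\max_{Y\in U}\,(x'\cdot Y-\sigma(Y)),\qquad\Om_0=\{x_d<-\sigma^*(x')\},\qquad\Om=\Om_0\cap\delta B.
\]
Since $\sigma^*\ge0=\sigma^*(0)$, we have $0\in\p\Om$, and $e_d$ is an outer normal there.

\subsection{The caps}

\begin{lem}\label{lem-ex1}
If $\delta$ is small, then $\W_q<\infty$ for every $q>q_d$.
\end{lem}

\begin{proof}
We may assume that $\frac2{m+2}<q<\frac2{m+1}$. Constants in this proof may depend on $q$.

An outer unit normal $\theta$ at $x\in\p\Om$ is a nonnegative combination of a unit normal of $\Om_0$ at $x$ and a unit normal of $\delta B$ at $x$. One of the coefficients is at least $\frac12$. So $\Om_\theta(t)$ lies in the corresponding cap of depth $2t$ of $\Om_0$ or of $\delta B$. The caps of a ball have volume $O(t^{(d+1)/2})$. By \eqref{thick}, it remains to treat the caps of $\Om_0$ at points $x\in\p\Om_0$ with $|x|\le\delta$.

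A normal at such a point is a multiple of $(Y_0,1)$, where $Y_0=(y_0,z_0,\zeta_0)\in U$ attains the maximum defining $\sigma^*(x')$. Then $\sigma(Y_0)\le x'\cdot Y_0\le C\delta$. So for small $\delta$ we have $|\zeta_0|\le\frac12$ and $\rho(Y_0)=e^{-N}$ with $10\le N\le\infty$. In particular $|y_0|\le r(N)$. Put
\[
Q(t)=\{x\in\ol{\Om_0}:\ x\cdot(Y_0,1)\ge\sigma(Y_0)-t\},\qquad\gamma(t)=t^{-d/2}|Q(t)|.
\]
Since $|Y_0|\le C$, it is enough to bound $\int_0^{T_5}\gamma(t)^q\,dt/t$ independently of $Y_0$.

\smallskip
\textbf{Step 1.} \emph{Caps and second differences.} Let $\Bx$ be a symmetric convex body with $Y_0+\Bx\subset U$, and suppose that
\begin{equation}\label{second}
\sigma(Y_0+Y)+\sigma(Y_0-Y)-2\sigma(Y_0)\le Ct\qquad\text{for }Y\in\Bx.
\end{equation}
For $x\in Q(t)$ and $Y\in\Bx$ we have $x'\cdot Y\le\sigma(Y_0+Y)-\sigma(Y_0)+t$. Hence $(x'-\tilde x')\cdot Y\le Ct$ for all $x,\tilde x\in Q(t)$. So the projection of $Q(t)$ lies in a translate of $Ct$ times the polar of $\Bx$. The vertical chords of $Q(t)$ have length at most $t$. Thus \eqref{second} implies
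\begin{equation}\label{capbox}
\gamma(t)\le C\,t^{d/2}/|\Bx|.
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Large depths.} For finite $n\in[5,N-1]$ let $\Delta_n=r(n)-r(N)$. Treating $n\le N/2$ and $n\ge N/2$ separately, we find $\Delta_n\ge c\,(1-n/N)\log^{-2}n$. Let $\omega\in\R^m$ be a unit vector with $y_0=|y_0|\omega$, and put
\[
\Bx_n=\big\{|y\cdot\omega|\le\tfrac14\Delta_n,\ \ |y|\le\tfrac14\Delta_n^{1/2},\ \ |z|\le e^{-n},\ \ |\zeta|\le T_n^{1/2}\big\}.
\]
For $Y\in\Bx_n$,
\[
|y_0+y|^2\le r(N)^2+\tfrac12r(N)\Delta_n+\tfrac1{16}\Delta_n\le r(n)^2.
\]
Hence $\rho(Y_0+Y)\le3e^{-n}$. So $Y_0+\Bx_n\subset U$, and \eqref{second} holds with $t=T_n$. By the choice of $b$,
\[
|\Bx_n|\ge c\,\Delta_n^{(m+1)/2}e^{-n(m+1)}T_n^{\iota/2}=c\,\Delta_n^{(m+1)/2}\,n^{(m+2)/2}\,T_n^{d/2}.
\]
By \eqref{capbox},
\begin{equation}\label{large}
\gamma(T_n)\le C\,n^{-(m+2)/2}(\log n)^{m+1}\Big(1-\frac nN\Big)^{-(m+1)/2}.
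\end{equation}

We sum the $q$-th powers over the integers $n\in[5,N-1]$. The terms with $n\le N/2$ are dominated by a convergent series, because $q(m+2)>2$. Since $q(m+1)<2$, the other terms add up to at most $CN^{1-q(m+2)/2}(\log N)^{q(m+1)}\le C$. The ratios $T_n/T_{n+1}$ are bounded, and $|Q(t)|\le|Q(2t)|\le2^d|Q(t)|$. So the part of the integral over $(T_N,T_5)$ is bounded. This finishes the proof if $N=\infty$.

\smallskip
\textbf{Step 3.} \emph{Small depths.} Let $N<\infty$ and $Y\in\Bx_{N-1}$. For $|\e|\le1$ the function $\e\mapsto|y_0+\e y|$ is at most $r(N-1)$. Wherever it is at least $1$, its first two derivatives are bounded by $C\Delta_{N-1}\le C\eta(N)$. By \eqref{tau}, the curve
\[
\e\mapsto e^N\big(\tau(|y_0+\e y|),\ z_0+\e z\big)
\]
is bounded in $C^2$ by a constant $C$, and its value at $\e=0$ is a unit vector. So for $|\e|\le c$ the function $e^N\rho(Y_0+\e Y)$ stays in $[\frac12,2]$ and is bounded in $C^2$. There the second derivative of $\sigma(Y_0+\e Y)$ is at most $CT_N$.

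Together with Step 2, this shows that \eqref{second} holds for $\Bx=\e\Bx_{N-1}$ and $t=\e^2T_N$, for all $0<\e\le1$. By \eqref{capbox} and the lower bound for $|\Bx_{N-1}|$,
\[
\gamma(\e^2T_N)\le C\e\,N^{-1/2}(\log N)^{m+1}\le C\e.
\]
Hence the part of the integral over $(0,T_N)$ is bounded as well.
\end{proof}

\subsection{The floating bodies}

\begin{lem}\label{lem-ex2}
No $\kappa>0$ is admissible for $\Om$.
\end{lem}

\begin{proof}
Consider the sets $Z_k$ for $x=0$, and let $k$ be large. Let $\xi\in\R^{m+1}$ have length $k^{-b}$. Since $G(\rho)\ge k^{-b}\rho$ for $\rho\ge e^{-k}$, we have $\sigma^*(0,\xi,0)\le T_k\le t_k$. So $(0,\xi,0,-t_k)\in\ol\Om$. If $\iota=1$, then also $(0,0,\pm t_k^{1/2},-t_k)\in\ol\Om$. As $Z_k\subset\ol B\cap\{s\le t_k\}$, every point $(y,z,\zeta,g)\in Z_k$ satisfies
\[
|z|\le2k^bt_k,\qquad|\zeta|\le2t_k^{1/2}.
\]

Let $R_k\le1$ be the maximum of $|(y,g)|$ on $Z_k$, and suppose that $R_k\ge\frac12$. Take a unit vector $\omega\in\R^{m+1}$ and $0<\e\le\frac14$. The half-space $\{(y,g)\cdot\omega>R_k-\e\}$ is one of the half-spaces in the definition of the floating body. It cuts from $Z_k$ a volume of at most
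\[
C\e^{(m+2)/2}\,(k^bt_k)^{m+1}\,t_k^{\iota/2}=C(k\e)^{(m+2)/2}\,t_k^{d/2}.
\]
For $\e=c_\kappa/k$, with $c_\kappa>0$ small, all these half-spaces are removed in \eqref{rec}. Thus $R_{k+1}\le R_k-c_\kappa/k$. The harmonic series diverges, so $R_k<\frac12$ for some $k$, and then $e_d/2\notin Z_k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lem-ex2} we have $\kappa_*=0$, so $K^*=0$ by Theorem A. By Lemma \ref{lem-ex1}, $\W_q<\infty$ for all $q>q_d$. Since $q_d<1$ for $d\ge4$, the domain satisfies \eqref{crit}.
\end{proof}

\end{document}
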